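\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{linear}}
\newtheorem*{thmC}{Theorem \ref{extended}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Out}[1]{\mathrm{Out}(F_{#1})}
\newcommand{\Aut}[1]{\mathrm{Aut}(F_{#1})}

\begin{document}

\begin{center}
{\LARGE\textsc{Outer automorphism groups of free groups:\\[2pt] traces and free representations}}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\medskip

\begin{center}
\begin{minipage}{0.75\textwidth}
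\textsc{Abstract.} We give a short proof of Kielak's theorem that a homomorphism $\Out n \to \Out m$ has image of order at most $2$ when $n \geqslant 6$, $m \neq n$ and $m < \binom n2$. The representation theory of symmetric groups is replaced by a computation with Nielsen moves, and the structure theory of graphs with alternating symmetry by the Hopf trace formula. The method also covers $n=5$, and for every $n \geqslant 6$ it extends the range to $m < \binom{n+1}2$.
\end{minipage}
\end{center}

\bigskip

\section{Introduction}

This paper is concerned with homomorphisms $\Out n \to \Out m$ for $m \neq n$. When $m>n$, enlarging a basis embeds $\GL_n(\Z)$ in $\GL_m(\Z)$ and $\Aut n$ in $\Aut m$, but the second map does not descend to outer automorphisms. Embeddings $\Out n \hookrightarrow \Out m$ have been obtained from finite covers by Bogopol'skii and Puga~\cite{bp} and by Bridson and Vogtmann~\cite{bv12}. In these constructions $m$ is at least exponential in $n$.

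For small $m$ there are obstructions:
\begin{enumerate}
\item Khramtsov~\cite{kh90} excluded embeddings for $m=n+1$ and $n>1$;
\item Bridson and Vogtmann proved that the image has order at most $2$ when $n \geqslant 3$ and $m<n$ \cite{bv03}, and when $n>8$ and $n<m \leqslant 2n-2$, the bound being $2n$ for even $n$ \cite{bv12};
\item Kielak~\cite{k13} reached the same conclusion for $n \geqslant 6$ and $n \neq m< \binom n2$. For even $n \geqslant 6$ and $\binom n2 \leqslant m< \binom{n+1}2$ he showed that the image is finite. Baumeister, Kielak and Pierro~\cite{bkp} later improved `finite' to `of order at most $2$' for large even $n$.
\end{enumerate}

Our aim is a simpler proof of Kielak's main theorem. The case $n=5$ comes at no extra cost.

\begin{thmA}
If $n \geqslant 5$, $m \neq n$ and $m< \binom n2$, then every homomorphism $\Out n \to \Out m$ has image of order at most $2$.
\end{thmA}

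The proof has two steps. Put $H = H_1(F_n,\Q)$, and let $\Out n$ act on $V = H_1(F_m,\Q)$ through the given homomorphism. We first show that, up to a twist by the determinant, each composition factor of $V$ is $\Q$, $H$ or $H^*$. So on a finite subgroup of the kernel of the determinant we have $V \cong H^k \oplus \Q^l$, with $m = kn+l$.

Next, the trace of an automorphism of a finite connected graph on first homology either equals $1$, or is at most the dimension of its fixed subspace. From a suitable finite subgroup of $\Out n$ we produce a graph automorphism with trace $k+l$ and fixed subspace of dimension $l$. Hence either $k+l=1$ or $k=0$, and the theorem follows quickly.

The only earlier proof we know is that of~\cite{k13}; the variant in~\cite{k18} rests on the same arguments. Its first step uses the minimal degrees and the branching rule for symmetric groups, together with theorems of Mennicke and of Landazuri--Seitz. Its second step uses the subgroups of small index in alternating groups, and determines the shape of a graph through a series of collapses. None of this is needed here. The results we quote are the three classical theorems stated in Section~\ref{prelim}.

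Several ideas are borrowed. The plan of comparing $V$ with the action of a finite subgroup on a graph is that of~\cite{bv12} and~\cite{k13}. The eigenspace decomposition of Section~\ref{reps}, and the observation that Nielsen moves not involving $a_i$ fix the $i$th eigenspace, are taken from~\cite{k13}, and are proved again below. The closest precedent for our second step is Zimmermann's theorem~\cite[Section 5]{z06} that a certain matrix of order $6$ in $\GL_n(\Z)$ has no lift of finite order to $\Out n$ for $n>2$, which he proves with graphs of groups. Our contributions are the construction of $H$ in Proposition~\ref{classification}, and the use of traces on a quotient graph for the subgroup of Lemma~\ref{theta}.

In a final subsection, on which the main theorem does not depend, we recover Kielak's theorem on linear representations, which he proved in characteristic $0$ or greater than $n+1$.

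\begin{thmB}
Let $n \geqslant 6$, and let $\K$ be a field in which $2(n-1) \neq 0$. Every $\K$-linear representation of $\Out n$ of dimension less than $\binom{n+1}2$ factors through $\Out n \to \GL_n(\Z)$.
\end{thmB}

There we also strengthen the remaining statements of item 3, removing the parity assumption.

\begin{thmC}
If $n \geqslant 6$, $m \neq n$ and $m< \binom{n+1}2$, then every homomorphism $\Out n \to \Out m$ has image of order at most $2$.
\end{thmC}

\section{Notation and preliminaries}
\label{prelim}

Fix a basis $a_1, \ldots, a_n$ of $F_n$, with $n \geqslant 3$. Automorphisms act on the left and are composed as functions. We do not distinguish in notation between an automorphism and its outer class.

\begin{dfn}
For $i \neq j$ define the following automorphisms, each of which fixes the basis elements not displayed:
\begin{gather*}
\epsilon_i \colon a_i \mapsto a_i^{-1}, \qquad
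\sigma_{ij} \colon a_i \leftrightarrow a_j, \qquad
\rho_{ij} \colon a_i \mapsto a_i a_j, \qquad
\lambda_{ij} \colon a_i \mapsto a_j a_i, \\
t \colon a_1 \mapsto a_2, \ a_2 \mapsto (a_1 a_2)^{-1}.
\end{gather*}
The element $t$ has order $3$. Let $S_n$ be the group generated by the $\sigma_{ij}$, and $W_n$ the group generated by $S_n$ and the $\epsilon_i$. Let $\Gamma_i \cong \Aut{n-1}$ be the group of automorphisms which fix $a_i$ and preserve $\langle a_j \mid j \neq i \rangle$. We write $\det$ for the determinant of the action on $H_1(F_n,\Z)$.
\end{dfn}

Evaluating on the basis shows that for distinct $i,j,k$ we have
\begin{gather}
\label{signs}
\epsilon_i \rho_{ij} \epsilon_i = \lambda_{ij}^{-1}, \qquad
\epsilon_j \rho_{ij} \epsilon_j = \rho_{ij}^{-1}, \qquad
\epsilon_k \rho_{ij} \epsilon_k = \rho_{ij}, \\
\label{steinberg}
\rho_{ij}^{-1} \rho_{jk} \rho_{ij} = \rho_{ik} \rho_{jk},
\end{gather}
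and that $\rho_{ij}$ commutes with $\lambda_{il}$ for $l \neq i$, and with $\rho_{kl}$ for $l \neq i,k$. Conjugation by $S_n$ permutes indices. Thus a relation which holds in a quotient for one choice of distinct indices holds there for every choice.

\begin{thm}[Nielsen~\cite{nielsen}; see also~\cite{gersten}]
\label{generators}
The elements $\rho_{ij}$ and $\lambda_{ij}$ generate the kernel of $\det \colon \Aut n \to \{\pm 1\}$.
\end{thm}

In particular $\Aut n$ is generated by all the $\rho_{ij}$ and $\epsilon_i$, and also by $W_n$ and any one $\rho_{ij}$. Moreover, a homomorphism killing one $\rho_{ij}$ factors through $\det$.

\begin{thm}[Baumslag, Taylor~\cite{bt}]
\label{torsionfree}
The kernel of $\Out m \to \GL_m(\Z)$ is torsion-free.
\end{thm}

\begin{thm}[Culler~\cite{culler}; Khramtsov~\cite{kh85}; Zimmermann~\cite{z81}]
\label{realisation}
For $m \geqslant 2$, every homomorphism from a finite group $G$ to $\Out m$ is induced by an action of $G$ on a finite connected graph with fundamental group $F_m$.
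\end{thm}

The following observation is of the kind used in~\cite{bv03}.

\begin{lem}
\label{killing t}
A homomorphism with domain $\Out n$ which kills $t$ factors through $\det$.
\begin{proof}
We have $t \rho_{31} t^{-1} = \rho_{32}$. So in the image $\rho_{32}$ equals $\rho_{31}$, and therefore commutes with $\rho_{21}$. Now \eqref{steinberg} with $(i,j,k) = (3,2,1)$ shows that $\rho_{31}$ is killed.
\end{proof}
\end{lem}

\section{Small linear representations of $\Out n$}
\label{reps}

In this section modules are finite-dimensional over a field $\K$ of characteristic other than $2$, and $H = H_1(F_n,\K)$. The main theorem needs only $\K = \Q$.

\begin{dfn}
Let $V$ be an $\Out n$-module. For $I \subseteq \{1, \ldots, n\}$ let $E_I$ be the subspace on which $\epsilon_i$ acts as $-1$ for $i \in I$ and as $1$ for $i \notin I$. Put $E_i = E_{\{i\}}$ and $V_r = \bigoplus_{|I| = r} E_I$. We call $r$ a \emph{weight} of $V$ if $V_r \neq 0$.
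\end{dfn}

\begin{rmk}
\label{weights}
The $\epsilon_i$ are commuting involutions, so $V = \bigoplus_r V_r$. We will use the following facts freely.
\begin{enumerate}
\item The group $S_n$ permutes the spaces $E_I$ with $|I|=r$ transitively, so $\dim V_r = \binom nr \dim E_I$.
\item Since $\rho_{ij}$ commutes with $\epsilon_k$ for $k \neq i,j$, it maps $V_r$ into $\bigoplus_{|s-r| \leqslant 2} V_s$.
\item The weights of the dual $V^*$, and of any composition factor of $V$, are weights of $V$. Tensoring with $\det$ replaces each weight $r$ by $n-r$.
\end{enumerate}
\end{rmk}

The next lemma is the familiar orbit count which bounds the degrees of representations of $\GL_n(\mathbb F_2)$; compare~\cite{ls}.

\begin{lem}
\label{orbit}
Let $n \geqslant 3$, and let $V$ be an $\Aut n$-module with $\dim V < 2^{n-1}-1$. If $\epsilon_i$ and $\rho_{ij}$ commute on $V$ for some $i \neq j$, then all the $\rho_{ij}$ act trivially.
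\begin{proof}
We compute in $\GL(V)$. The hypothesis holds for all $i \neq j$, and so for distinct $i,j,k$ the element $\rho_{ik} = \lambda_{ik}^{-1}$ commutes with $\rho_{ij}$. Conjugating \eqref{steinberg} by $\rho_{ij}$ and by $\epsilon_j$ gives, respectively,
\[ \rho_{jk} = \rho_{ik} \cdot \rho_{ij} \rho_{jk} \rho_{ij}^{-1} \qquad \textrm{and} \qquad \rho_{ij} \rho_{jk} \rho_{ij}^{-1} = \rho_{ik} \rho_{jk}. \]
Hence $\rho_{ik}^2 = 1$.

The commuting operators $\rho_{1n}, \ldots, \rho_{n-1,n}$ therefore split $V$ into subspaces $U_x$, $x \in \mathbb F_2^{n-1}$, with $\rho_{ln}$ acting on $U_x$ as $(-1)^{x_l}$. For $i,j<n$ the operator $\rho_{ij}$ commutes with $\rho_{ln}$ whenever $l \neq j$. By \eqref{steinberg} it sends $U_x$ to $U_{x'}$, where $x'$ is obtained from $x$ by adding $x_i$ to $x_j$. These moves act transitively on the $2^{n-1}-1$ non-zero vectors $x$. The bound on $\dim V$ forces $V = U_0$.
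\end{proof}
\end{lem}

\begin{lem}
\label{fixing}
Let $n \geqslant 5$, and let $V = V_0 \oplus V_1$ be an $\Out n$-module with $\dim V < 2^{n-1}-1$. Then $E_i$ is fixed pointwise by $\Gamma_i$, and by $\rho_{ij} \lambda_{ij}^{-1}$ for each $j \neq i$.
\begin{proof}
Here $E_i$ is the whole $(-1)$-eigenspace of $\epsilon_i$. It is preserved by $\Gamma_i$, which commutes with $\epsilon_i$. The elements $\epsilon_j \in \Gamma_i$ act on it trivially, and
\[ \dim E_i \leqslant (\dim V)/n < 2^{n-2}-1. \]
By Lemma~\ref{orbit} in rank $n-1$, all of $\Gamma_i$ acts trivially. Finally, $\rho_{ij} \lambda_{ij}^{-1}$ sends $a_i$ to $a_j^{-1} a_i a_j$ and fixes the other basis elements, so it differs from an element of $\Gamma_i$ by an inner automorphism.
\end{proof}
\end{lem}

\begin{prop}
\label{classification}
Let $n \geqslant 5$, and let $V$ be an irreducible $\Out n$-module with $\dim V < 2^{n-1}-1$ whose weights lie in $\{0,1,n-1,n\}$. Then $V$ or $V \otimes \det$ is isomorphic to one of $\K$, $H$, $H^*$.
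\begin{proof}
We look for a copy of $H$ inside $V$.

\smallskip
\noindent \textbf{Step 0:} Reductions.

The weights $1$ and $n-1$ differ by more than $2$, so $V_0 \oplus V_1$ and $V_{n-1} \oplus V_n$ are submodules. Tensoring with $\det$ if necessary, we may assume that $V = V_0 \oplus V_1$.

If $\rho_{n1}$ preserves both eigenspaces of $\epsilon_n$, then by Lemma~\ref{orbit} the action factors through $\det$, and we are done. So suppose that it does not. The $(-1)$-eigenspace in $V^*$ is the annihilator of the $(+1)$-eigenspace in $V$. Hence, replacing $V$ by $V^*$ if necessary, we can find $u \in E_n$ with $\rho_{n1} u \notin E_n$.

\smallskip
\noindent \textbf{Step 1:} We construct non-zero vectors $v_j \in E_j$ for $j<n$.

For $w \in \langle a_1, \ldots, a_{n-1} \rangle$ let $\rho_w$ send $a_n$ to $a_n w$ and fix the other basis elements. Then $\rho_w \rho_{w'} = \rho_{ww'}$, and $\gamma \rho_w \gamma^{-1} = \rho_{\gamma(w)}$ for $\gamma \in \Gamma_n$. Put
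\[ f(w) = (\rho_w - \rho_w^{-1}) u, \qquad v_j = f(a_j). \]
Since $\Gamma_n$ fixes $u$ by Lemma~\ref{fixing}, we have
\begin{equation}
\label{equivariance}
\gamma f(w) = f(\gamma(w)) \qquad \textrm{for all } \gamma \in \Gamma_n.
\end{equation}
In particular $\epsilon_j v_j = f(a_j^{-1}) = -v_j$, so $v_j \in E_j$. By Lemma~\ref{fixing} and \eqref{signs},
\[ \rho_{n1}^{-1} u = \lambda_{n1}^{-1} u = - \epsilon_n \rho_{n1} u. \]
Thus $v_1 = (1+\epsilon_n) \rho_{n1} u$, which is non-zero by the choice of $u$. So are the vectors $v_j = \sigma_{1j} v_1$ for $1<j<n$.

\smallskip
\noindent \textbf{Step 2:} We claim that $\rho_{12} v_1 = v_1 + v_2$.

Write $x = \rho_{n1}$ and $y = \rho_{n2}$. By Lemma~\ref{fixing}, $x$ fixes $v_2$, $y$ fixes $v_1$, and $y^{-1}$ agrees with $\lambda_{n2}^{-1}$ on $E_n \oplus E_1$. This subspace contains both $u$ and $2xu = (1-\epsilon_n)xu + v_1$. As $x$ commutes with $\lambda_{n2}$, we get
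\[ x y^{-1} u = x \lambda_{n2}^{-1} u = \lambda_{n2}^{-1} x u = y^{-1} x u. \]
Therefore
\begin{align*}
v_1 + v_2 = y^{-1} v_1 + x v_2 &= (y^{-1} x - y^{-1} x^{-1} + xy - x y^{-1}) u \\
&= \big( xy - (xy)^{-1} \big) u = f(a_1 a_2) = \rho_{12} v_1.
\end{align*}

\noindent \textbf{Step 3:} The vectors $v_j$ give a copy of $H$.

Put $v_n = \sigma_{1n} v_1 \in E_n$, and consider the injective linear map $H \to V$ given by $[a_j] \mapsto v_j$. The stabiliser of $1$ in $S_n$ lies in $\Gamma_1$, and so fixes $v_1$. Hence $S_n$ permutes the $v_j$ as it does their indices, and our map is $W_n$-equivariant. The element $\rho_{12}$ fixes $v_2$ by \eqref{equivariance}, and fixes $v_j$ for $j \geqslant 3$ by Lemma~\ref{fixing}. Together with Step 2, this shows that the map commutes with $\rho_{12}$. It is thus $\Out n$-equivariant, and it is onto since $V$ is irreducible.
\end{proof}
\end{prop}

\section{Actions of finite groups on graphs}

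In this section homology has rational coefficients. We write $V^G$ for the subspace of $V$ fixed by a group $G$. Automorphisms of graphs are allowed to reverse edges, including loops.

Our only obstruction is a direct consequence of the Hopf trace formula.

\begin{lem}[Trace Lemma]
\label{trace}
Let $G = \langle K, g \rangle$ be a finite group, with $K$ a normal subgroup. Let $G$ act on $V = H_1(F_m,\Q)$ through a homomorphism $G \to \Out m$, where $m \geqslant 2$. Then
\[ \tr(g \mid V^K) \leqslant \max \{ 1, \dim V^G \}. \]
\begin{proof}
Let $X$ be a graph given by Theorem~\ref{realisation}. Subdivide each edge at its midpoint and orient both halves towards the midpoint; this orientation is $G$-invariant. Then $Y = X/K$ is a finite connected oriented graph on which $g$ acts. Its cellular chain complex consists of the $K$-coinvariants of that of $X$. Over $\Q$ taking coinvariants is exact and agrees with taking invariants, so $H_1(Y) \cong V^K$ as $\langle g \rangle$-modules.

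Let $L \subseteq Y$ be the subgraph fixed by $g$. The traces of $g$ on the chain groups of $Y$ count the vertices and the edges of $L$, and so
\[ 1 - \tr(g \mid V^K) = \chi(L). \]
If $L$ is empty, the trace is $1$. Otherwise $\chi(L) \geqslant 1 - \dim H_1(L)$, and the trace is at most $\dim H_1(L)$. The first homology of a subgraph injects into that of the graph, so $H_1(L)$ embeds in $H_1(Y)^{\langle g \rangle} \cong V^G$.
\end{proof}
\end{lem}

We now find a subgroup of $\Out n$ for which $H = H_1(F_n,\Q)$ satisfies this inequality with no room to spare.

\begin{lem}[Theta Lemma]
\label{theta}
For $n \geqslant 4$ there is a finite subgroup $G = \langle K, g \rangle$ of $\Out n$, with $K$ normal in $G$, such that
\[ G \leqslant \ker \det, \qquad \tr(g \mid H^K) = 1, \qquad H^G = 0. \]
\begin{proof}
Let $\Theta$ be the complete bipartite graph with parts of sizes $2$ and $3$; it has rank $2$. Let $g$ be an automorphism of $\Theta$ permuting each part cyclically. It fixes no vertex and no edge, so its trace on $H_1(\Theta)$ is $1$. Neither of its two eigenvalues is $1$, since the other would then be $0$.

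Write $n-2 = 2p+3q$ with integers $p,q \geqslant 0$. Attach $p$ loops at each vertex of the first part and $q$ loops at each vertex of the second. The resulting graph $Z$ has rank $n$, and we identify $\pi_1 Z$ with $F_n$. Extend $g$ to an automorphism of $Z$. Reversing a single attached loop has determinant $-1$, so we can choose the extension with $\det g = 1$.

Let $K$ consist of the automorphisms which reverse an even number of the attached loops and are the identity elsewhere. It is normalised by $g$ and lies in $\ker \det$. The space $H$ is the direct sum of $H_1(\Theta)$ and the lines spanned by the attached loops. There are at least two such loops, so $H^K = H_1(\Theta)$. The images of $K$ and $g$ in $\Out n$ are as required.
\end{proof}
\end{lem}

\section{Traces and the main result}

It remains to compare Proposition~\ref{classification} with the two lemmata just proved.

\begin{prop}
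\label{free}
Let $n \geqslant 5$, $m \neq n$ and $m < 2^{n-1}-1$. Let $\phi \colon \Out n \to \Out m$ be a homomorphism such that the weights of $V = H_1(F_m,\Q)$ lie in $\{0,1,n-1,n\}$. Then $\phi$ factors through $\det$.
\begin{proof}
By Lemma~\ref{killing t} it is enough to show that $\phi(t)=1$. This is clear if $m \leqslant 1$, so let $m \geqslant 2$.

Proposition~\ref{classification} applies to each composition factor of $V$. Suppose that $k$ of them have dimension $n$ and $l$ have dimension $1$, so that $m = kn+l$. Take $G = \langle K,g \rangle$ from Lemma~\ref{theta}. The determinant is trivial on $G$, and $H \cong H^*$ as $G$-modules because $G$ preserves a positive definite rational form. By Maschke's theorem,
\[ V \cong H^k \oplus \Q^l \]
as a $G$-module. Thus $\tr(g \mid V^K) = k+l$ and $\dim V^G = l$, and Lemma~\ref{trace} reads
\[ k+l \leqslant \max\{1,l\}. \]
If $k>0$ this gives $k=1$ and $l=0$, that is $m=n$. Hence $k=0$.

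The element $t$ has order $3$, so it acts trivially on every composition factor of $V$, and therefore on $V$. Theorem~\ref{torsionfree} now gives $\phi(t)=1$.
\end{proof}
\end{prop}

\begin{thm}
\label{main}
If $n \geqslant 5$, $m \neq n$ and $m< \binom n2$, then every homomorphism $\Out n \to \Out m$ has image of order at most $2$.
\begin{proof}
A weight $r$ of $H_1(F_m,\Q)$ with $2 \leqslant r \leqslant n-2$ would force $m \geqslant \binom nr \geqslant \binom n2$. Since $\binom n2 \leqslant 2^{n-1}-1$, Proposition~\ref{free} applies.
\end{proof}
\end{thm}

\subsection{Extending the statements}

The proof of the main theorem is complete, and we turn to the two supplements. From now on $n \geqslant 6$. Note that $\binom{n+1}2 \leqslant 2^{n-1}-1$.

\begin{lem}
\label{middle}
Let $V$ be an $\Out n$-module over a field of characteristic other than $2$, with $\dim V < \binom{n+1}2$. Suppose that $V$ has a weight $r$ with $2 \leqslant r \leqslant n-2$. Then $V = V_0 \oplus V_r \oplus V_n$, the codimension of $V_r$ is less than $n$, and the spaces $E_I$ with $|I| = r$ are lines. Moreover, $\rho_{ij} = \lambda_{ij}$ on $V$.
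\begin{proof}
The first three claims follow from Remark~\ref{weights}, as $\binom nr \geqslant \binom n2 = \binom{n+1}2 - n$ and $2 \binom n2 \geqslant \binom{n+1}2$. No two weights of $V$ differ by $1$, so $\rho_{ij}$ preserves the parity of weights. It therefore commutes on $V$ with $\Delta = \epsilon_1 \cdots \epsilon_n$. But $\Delta \rho_{ij} \Delta = \lambda_{ij}$ by \eqref{signs}.
\end{proof}
\end{lem}

This use of $\Delta$ comes from~\cite{k13}. For the next result we also need the theorem of Magnus~\cite{magnus} that the kernel of $\Aut n \to \GL_n(\Z)$ is the normal closure of $\rho_{21} \lambda_{21}^{-1}$.

\begin{thm}
\label{linear}
Let $n \geqslant 6$, and let $\K$ be a field in which $2(n-1) \neq 0$. Every $\K$-linear representation of $\Out n$ of dimension less than $\binom{n+1}2$ factors through $\Out n \to \GL_n(\Z)$.
\begin{proof}
Let $V$ be the module, and put $\kappa_i = \rho_{i1} \lambda_{i1}^{-1}$ for $i \geqslant 2$. We must show that $\kappa_2$ acts trivially. By Lemma~\ref{middle} we may assume that $V$ is the sum of the submodules $V_0 \oplus V_1$ and $V_{n-1} \oplus V_n$. Treating them separately and tensoring the second with $\det$, we reduce to $V = V_0 \oplus V_1$. By Proposition~\ref{classification}, each composition factor $M$ of $V$ is then $\K$, $H$ or $H^*$. In particular $\kappa_2$ is unipotent on $V$.

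By Lemma~\ref{fixing} each $\kappa_i$ fixes $E_2, \ldots, E_n$ pointwise. It commutes with $D = \langle \epsilon_2, \ldots, \epsilon_n \rangle$, so it preserves the complement $V^D = V_0 \oplus E_1$. For $i>2$ the involution $\sigma_{2i}$ acts trivially on each $M^D$. It is thus unipotent on $V^D$, and hence trivial there. So $\kappa_i = \sigma_{2i} \kappa_2 \sigma_{2i}$ agrees with $\kappa_2$ on all of $V$. Since $\kappa_2 \cdots \kappa_n$ is inner, $\kappa_2^{n-1} = 1$ on $V$. As $n-1 \neq 0$ in $\K$, the unipotent operator $\kappa_2$ is the identity.
\end{proof}
\end{thm}

\begin{lem}
\label{weight two}
Let $M$ be an irreducible rational $\Out n$-module with $M_2 \neq 0$ and $\dim M < \binom{n+1}2$. Then $M = M_2$.
\begin{proof}
Apply Lemma~\ref{middle}. As $n-2>2$, the subspace $M_0 \oplus M_2$ is a submodule, and so equals $M$. Also $\dim M_0<n$, and $\rho_{ij} = \lambda_{ij}$ on $M$.

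The $(-1)$-eigenspace $P_j = \bigoplus_{i \neq j} E_{\{i,j\}}$ of $\epsilon_j$ is a $\Gamma_j$-module. Inner automorphisms of $F_{n-1}$ act on it trivially, since they lie in the group generated by the $\rho_{kl} \lambda_{kl}^{-1}$. So $P_j$ is an $\Out{n-1}$-module of dimension $n-1$ whose only weight is $1$. By Proposition~\ref{classification} it is $H_1(F_{n-1},\Q)$ or its dual, and by symmetry the same alternative holds for all $j$. Replacing $M$ by $M^*$ if necessary, we obtain non-zero vectors $e_{ij} \in E_{\{i,j\}}$ with
\[ \rho_{kl} e_{ij} = e_{ij} + \delta_{ki} e_{lj} \qquad \textrm{for } i,k,l \neq j. \]
It follows that $\rho_{kl}$ fixes $E_{\{i,j\}}$ pointwise whenever $k \notin \{i,j\}$: compute in $P_j$ if $l \neq j$, and in $P_i$ if $l = j$.

Put $z_{ij} = \rho_{ij} e_{ij} - e_{ij}$. This vector is fixed by $\epsilon_k$ for $k \neq i,j$, so it lies in $M_0 \oplus E_{\{i,j\}}$. For distinct $i,j,k$ the operators $\rho_{ki}$ and $\rho_{kj} = \lambda_{kj}$ commute, and \eqref{steinberg} gives $\rho_{ij} \rho_{ki} = \rho_{kj} \rho_{ki} \rho_{ij}$ on $M$. Applying both sides to $e_{kj}$ yields
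\[ e_{kj} + e_{ij} + z_{ij} = e_{kj} + e_{ij} + z_{kj}. \]
So $z_{ij}$ does not depend on $i$, and therefore lies in $M_0$; call it $z_j$. It is fixed by every $\rho_{kl}$ with $k \neq j$. Indeed, for $i \notin \{j,k,l\}$ the element $\rho_{kl}$ commutes with $\rho_{ij}$ and fixes $e_{ij}$.

Since $\dim M_0<n$, some $z_j$ is a linear combination of the others. This $z_j$ is then fixed by the elements $\rho_{jl}$ too, and hence by $\Out n$. By irreducibility $z_j = 0$. Thus, for $i \neq j$, the element $\rho_{ij}$ preserves $E_{\{i,j\}}$. It also preserves $P_k$ for $k \neq i,j$, and together these spaces span $M_2$. So $M_2$ is invariant under $W_n$ and $\rho_{ij}$, and equals $M$.
\end{proof}
\end{lem}

\begin{thm}
\label{extended}
If $n \geqslant 6$, $m \neq n$ and $m< \binom{n+1}2$, then every homomorphism $\Out n \to \Out m$ has image of order at most $2$.
\begin{proof}
Let $V = H_1(F_m,\Q)$. By Proposition~\ref{free} it suffices to rule out a composition factor $M$ of $V$ having a weight $r$ with $2 \leqslant r \leqslant n-2$. Suppose that there is one. The other factors have total dimension $l<n$, so each is $\Q$ or $\det$ by Proposition~\ref{classification}. Hence $V \cong M \oplus \Q^l$ on every finite subgroup of $\ker \det$, and this remains true if $M$ is replaced by $M \otimes \det$.

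For $n \geqslant 7$ we have $\binom n3 \geqslant \binom{n+1}2$. So we may assume that $r=2$ or that $(n,r) = (6,3)$. In the first case $M = M_2$ by Lemma~\ref{weight two}. In the second $m \leqslant 20 = \binom 63$, so $M = M_3$ and $l=0$.

The element $t$ preserves the joint eigenspaces of $\epsilon_3, \ldots, \epsilon_n$ in $M$. By Lemma~\ref{middle}, each of these is either a line $E_I$ or one of the planes
\[ Q_J = E_{J \cup \{1\}} \oplus E_{J \cup \{2\}}, \qquad J \subseteq \{3, \ldots, n\}, \quad |J| = r-1. \]
Having order $3$, the element $t$ is trivial on the lines. It is non-trivial on $M$ by Lemma~\ref{killing t}, and so on some plane. The permutations of $\{3, \ldots, n\}$ commute with $t$ and permute the planes transitively. Therefore on every $Q_J$ the eigenvalues of $-t$ are the two primitive sixth roots of unity, whose sum is $1$.

If $r=2$, take $K = \langle \epsilon_i \epsilon_j \mid i,j \geqslant 4 \rangle$ and $g = t \epsilon_3 \epsilon_4$. As $n \geqslant 6$, we have $M^K = E_{\{1,2\}} \oplus Q_{\{3\}}$, with $g$ acting as $1$ on the line and as $-t$ on the plane. On $V^K$ the element $g$ has trace $l+2$ and fixed subspace of dimension $l+1$.

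If $r=3$, take $K = \langle \epsilon_3 \epsilon_4, \epsilon_5 \epsilon_6 \rangle$ and $g = t \epsilon_3 \epsilon_5$. Then $g$ acts as $-t$ on $V^K \cong Q_{\{3,4\}} \oplus Q_{\{5,6\}}$, with trace $2$ and no non-zero fixed vector.

In both cases $\langle K,g \rangle$ is a finite abelian subgroup of $\ker \det$, and Lemma~\ref{trace} is contradicted.
\end{proof}
\end{thm}

\end{document}
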